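\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\qed}{\hfill$\square$\vskip.2cm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Long Time Stability of Perfectly Matched Layers\\ with Variable Absorptions for Pauli's Equations}
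\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article proves that B\'erenger's perfectly matched layer for Pauli's equations on a rectangular solid, with absorbing conditions on the faces, is stable for all time. Halpern and Rauch proved wellposedness with estimates that allow exponential growth. Such growth is excluded here for all nonnegative bounded measurable absorptions. In the standard configuration the solution is bounded uniformly in time, with no loss of derivatives, and tends to zero. The field in the layers and the error in the region of interest are exponentially small in the strength of the absorption, on the whole time axis. The proof constructs a nonlocal symmetrizer in each variable from square functions on the complex stretched curve.
\end{abstract}

\tableofcontents

\section{Introduction}

A perfectly matched layer \cite{Ber} should absorb outgoing waves for as long as a computation runs. In practice the computational domain is a box and the absorptions depend on position. For Pauli's equations, Halpern and Rauch \cite{HR} proved that this problem is well posed. Their estimates hold in a half plane $\Re\tau>M$ of the Laplace variable, so they allow growth like $e^{Mt}$. They single out two open problems for variable absorptions: bounds uniform in time, and exponential decay in the layers. This article solves both for their boundary value problem in the standard configuration.

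The Pauli operator is $\partial_t+A(\partial_x)$, where $A(\xi)=\sum A_j\xi_j$ and
$$
A_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
A_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
A_3=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
$$
These matrices are hermitian, anticommute, and have square $I$.

\begin{definition}
Let $I_j=\,]-L_j/2,L_j/2[$ and $\Q=I_1\times I_2\times I_3$, with outward normal $\nu$. The absorbing boundary condition is that of the space
$$
\V:=\{u\in H^1(\Q;\CC^2):\ A(\nu)u=u\ \text{on the six faces}\}.
$$
The {\bf absorptions} are nonnegative functions $\sigma_j\in L^\infty(I_j)$, and $\sigma^*:=\max_j\|\sigma_j\|_{L^\infty}$. Some results use the following conditions.

{\rm (P)} There are $r_0<1$ and $\sigma_*>0$ so that $\sigma_j\ge\sigma_*$ on $I_j\setminus r_0I_j$ for each $j$.

{\rm (Z)} There is $0<\ell<1$ so that $\sigma_j=0$ on $\ell I_j$ for each $j$.
\end{definition}

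\begin{example}
The {\bf standard configuration} is the one in which {\rm (P)} and {\rm (Z)} hold and the sources are supported in the region of interest $\ell\overline\Q$. It includes the usual polynomial and piecewise constant profiles.
\end{example}

B\'erenger's {\bf split equations} are
\begin{equation}\label{split}
(\partial_t+\sigma_j(x_j))U^j+A_j\partial_ju=f_j,\quad j=1,2,3,\qquad u:=U^1+U^2+U^3 .
\end{equation}
Sources and solutions vanish for $t<0$. Write $\mathbf f=(f_1,f_2,f_3)$ and $f=\sum f_j$. If $U^j,f_j\in e^{\lambda t}L^2(\RR\times\Q)$, then \eqref{split} shows that the Laplace transform $\wh u(\tau)$ belongs to $H^1(\Q)$ for $\Re\tau>\lambda$. The boundary condition means that $\wh u(\tau)\in\V$. Eliminating the $\wh U^j$ gives the {\bf stretched equation}
\begin{equation}\label{stretched}
L(\tau)\wh u:=\Big(\tau+\sum_jA_j\wt\partial_j\Big)\wh u=F,\qquad
\wt\partial_j:=\frac{\tau}{\tau+\sigma_j}\,\partial_j,\qquad
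F:=\sum_j\frac{\tau\wh f_j}{\tau+\sigma_j}.
\end{equation}
Unmarked norms of functions on $\Q$ are $L^2(\Q)$ norms. Set
$$
\Pi:=\prod_j\frac{\tau+\sigma_j}{\tau},\qquad
\|u\|_\tau^2:=\int_\Q|u|^2|\Pi|\,dx,\qquad
\eta(\tau):=\frac{\Re\tau}{|\tau|}+\frac{|\tau|}{1+|\tau|^2}.
$$

\begin{theorem}\label{T1}
{\bf i.} For arbitrary absorptions and every $\Re\tau>0$, the map $L(\tau):\V\to L^2(\Q)$ is bijective. Its inverse $R(\tau)$ is holomorphic. There are absolute constants $C,N$ so that $u=R(\tau)F$ satisfies
\begin{equation}\label{e1}
(\Re\tau)\|u\|+(\Re\tau)^{1/2}\|u\|_{L^2(\partial\Q)}+\frac{\Re\tau}{|\tau|}\|\nabla u\|\le C\Big(1+\frac{\sigma^*}{\Re\tau}\Big)^N\|F\|.
\end{equation}

{\bf ii.} If {\rm (P)} holds, then $L(\tau)$ is bijective for all $\Re\tau\ge0$, $\tau\neq0$. With $C$ independent of $\tau$,
\begin{equation}\label{e2}
\eta(\tau)\big(|\tau|\,\|u\|_\tau+\|\wt\partial u\|_\tau\big)\le C\|F\|_\tau .
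\end{equation}

{\bf iii.} If {\rm (P)} and {\rm (Z)} hold and $F$ is supported in $\ell\overline\Q$, then for the same $\tau$,
\begin{equation}\label{e3}
(1+\Re\tau)\|u\|+(1+\Re\tau)^{1/2}\|u\|_{L^2(\partial\Q)}\le C\|F\| .
\end{equation}
\end{theorem}

\begin{remark}
The main theorem of \cite{HR} is \eqref{e1} for smooth $\sigma_j$, sources supported away from $\partial\Q$, and $\Re\tau$ sufficiently large. The weight $\eta$ in \eqref{e2} is optimal, see Remark \ref{sharp}.
\end{remark}

\begin{theorem}\label{T2}
{\bf i.} For arbitrary absorptions, every $\lambda>0$, and $\mathbf f\in e^{\lambda t}L^2(\RR\times\Q)$, the split problem has a unique solution $U=(U^1,U^2,U^3)\in e^{\lambda t}L^2(\RR\times\Q)$. With absolute constants,
$$
\lambda\|e^{-\lambda t}U\|_{L^2(\RR\times\Q)}+\lambda^{1/2}\|e^{-\lambda t}u\|_{L^2(\RR\times\partial\Q)}\le C(1+\sigma^*/\lambda)^N\|e^{-\lambda t}\mathbf f\|_{L^2(\RR\times\Q)}.
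$$

{\bf ii.} If {\rm (P)} holds, then with $C$ independent of $\lambda>0$,
$$
\lambda\|e^{-\lambda t}u\|_{L^2(\RR\times\Q)}\le C\|e^{-\lambda t}\mathbf f\|_{L^2(\RR\times\Q)} .
$$

{\bf iii.} In the standard configuration, if $\mathbf f\in L^2(\RR\times\Q)$, then $u\in C(\RR;L^2(\Q))$ and $\|u(t)\|\to0$ as $t\to\infty$. For $p=1$ and $p=2$,
\begin{equation}\label{uniform}
\sup_t\|u(t)\|+\|u\|_{L^2(\RR\times\Q)}+\|u\|_{L^2(\RR\times\partial\Q)}\le C\|f\|_{L^p(\RR;L^2(\Q))}.
\end{equation}
\end{theorem}

Taking $\lambda=1/T$ in {\bf i} shows that growth on $[0,T]$ is always at most polynomial in $T$. The last theorem measures the efficiency of the layers. When (Z) holds, define for $\ell<r\le1$,
$$
\Theta(r):=\frac{r-\ell}{2\operatorname{diam}\Q}\ \min_{j,\pm}\ L_j\int_0^{rL_j/2}\sigma_j(\pm x)\,dx .
$$

\begin{theorem}\label{T3}
Assume {\rm (Z)}, and let $\mathbf f\in L^2(\RR\times\Q)$ be supported in $[0,\infty[\,\times\ell\overline\Q$. For $\mu\ge1$ let $u_\mu$ be the solution with absorptions $\mu\sigma_j$. Let $u^{\rm free}$ be the solution of $(\partial_t+A(\partial_x))u^{\rm free}=f$ on $\RR^{1+3}$ that vanishes for $t<0$.

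{\bf i.} For $0<a<\Theta(1)$ there is a $C$ independent of $\mu$ and $\mathbf f$ so that
$$
\|u_\mu-u^{\rm free}\|_{L^2(\RR\times\ell\Q)}\le C\,e^{-2a\mu}\,\|f\|_{L^2(\RR\times\Q)} .
$$

{\bf ii.} If {\rm (P)} also holds, $\ell<r<1$, and $0<a<\Theta(r)$, then likewise
$$
\|u_\mu\|_{L^2(\RR\times(\Q\setminus r\Q))}\le C\,e^{-a\mu}\,\|f\|_{L^2(\RR\times\Q)} .
$$
\end{theorem}

\begin{remark}
{\bf i.} Long time estimates for constant absorptions are due to B\'ecache and Joly \cite{BJ} and to Baffet, Grote, Imperiale and Kachanovska \cite{BGIK}. For the scalar wave equation, long time stability and convergence were studied by Diaz and Joly \cite{DJ} for a flat layer, by B\'ecache and Kachanovska \cite{BK} for waveguides, and by Chen and Wu \cite{CW} for piecewise constant Cartesian layers. Halpern and Rauch extended their wellposedness theorem to Maxwell's equations in \cite{HRM}.

{\bf ii.} Time harmonic Cartesian layers with Dirichlet or perfectly conducting truncation are treated in \cite{BP,OL,OSWZ}, for wide layers or high frequencies. There the boundary can be removed by reflection. For $\V$ the boundary projectors of adjacent faces do not commute, and the variables do not separate.

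{\bf iii.} Some questions remain. For sources inside the layers, Theorem \ref{T2} gives weighted $L^2$ bounds in time but not \eqref{uniform}. Without {\rm (P)}, a bound uniform in time is obtained only in the region of interest. The rate $\Theta$ is not claimed to be optimal, and Maxwell's equations are not treated.
\end{remark}

Section \ref{S2} collects facts about the unstretched system and about the complex curves produced by stretching. Section \ref{S3} contains the main construction. It is a scalar product for scalar functions of one variable in which $-(\tau+\sigma)^{-1}\partial(\tau+\sigma)^{-1}\partial$ is dissipative, with the same boundary terms as for a constant absorption. Being scalar, it commutes with all the boundary projectors. The tensor product of three of them therefore symmetrizes the problem on $\Q$, and no smoothing of the corners is needed. Section \ref{S4} derives the three theorems.

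The passage to a Helmholtz form by anticommutation comes from \cite{HR}. Norms defined by weighted area integrals come from the theory of the Cauchy integral \cite{CMM,CJS}. The way three such norms are combined is modelled on Willems' storage functions \cite{Wi}.

\section{The Pauli system and the stretched curves}\label{S2}

\subsection{The Pauli system on a rectangular solid}

Denote by $(\cdot,\cdot)$ the scalar product of $\CC^2$, linear in the first variable.

\begin{lemma}\label{null}
If $u,v\in\V$, $\{j,k,l\}=\{1,2,3\}$, and $h\in L^\infty(I_l)$, then
$$
\int_\Q h(x_l)\big[(A_j\partial_ju,A_k\partial_kv)+(A_k\partial_ku,A_j\partial_jv)\big]\,dx=0 .
$$
In particular $\|A(\partial)u\|=\|\nabla u\|$ on $\V$.
\end{lemma}

{\bf Proof.} For almost every $x_l$, $u$ and $v$ are $H^1$ functions on a rectangle that satisfy the boundary condition on its sides. Among such functions, the smooth ones that vanish near the vertices are dense. Indeed, the truncations $u\min(1,n/|u|)$ converge to $u$, and bounded functions can be cut off logarithmically near the vertices. Both operations respect the boundary condition. Near a side, reflect the free component evenly and the vanishing component oddly, and mollify.

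For smooth functions the bracket equals $\partial_j(A_kA_ju,\partial_kv)-\partial_k(A_kA_ju,\partial_jv)$. On a side $x_j={\rm const}$, the vectors $u$ and $\partial_kv$ lie in the same eigenspace of $A_j$. Since $A_k$ exchanges the two eigenspaces, $(A_kA_ju,\partial_kv)=0$ there. The other two sides are treated in the same way. \qed

The next result follows from \cite{HR}. Here is a short proof, by an analogue of the infinite mass limit of \cite{BM}.

\begin{lemma}\label{onto}
The map $1+A(\partial):\V\to L^2(\Q)$ is onto.
\end{lemma}

{\bf Proof.} Extend $g\in L^2(\Q)$ by zero and let $h_n=1+n\mathbf 1_{\RR^3\setminus\Q}$. Since $A(\partial)$ is skew adjoint on $\RR^3$, there is $u_n\in H^1(\RR^3)$ with $(h_n+A(\partial))u_n=g$. Squaring gives
$$
\|g\|^2=\int_{\RR^3}\big(|\nabla u_n|^2+h_n^2|u_n|^2\big)\,dx-n\int_{\partial\Q}(A(\nu)u_n,u_n).
$$
The six half infinite prisms standing on the faces are disjoint. They contribute at least $n\int_{\partial\Q}|u_n|^2$ to the first integral. Therefore
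$$
\|u_n\|_{H^1(\Q)}^2+\tfrac n2\|u_n-A(\nu)u_n\|^2_{L^2(\partial\Q)}\le\|g\|^2 .
$$
A weak limit point in $H^1(\Q)$ belongs to $\V$ and solves the equation. \qed

\subsection{Stretched curves and square functions}\label{curves}

\begin{definition}\label{curve}
Let $I=\,]0,\Lambda[$, let $\eps>0$, and let $z:I\to\CC$ be measurable with
$$
|z|=1,\qquad \eps\le\arg z\le\pi/2-\eps .
$$
The {\bf stretched curve} $\Gamma$ is parametrized by $Y(s)=\int_0^sz$. It joins $0$ to $b=\alpha+i\beta$. Set
$$
m:=\min(\alpha,\beta),\qquad\varpi:=\overline b/|b|,\qquad D:=z^{-1}\partial_s,\qquad dY=z\,ds .
$$
Functions on $I$ are identified with functions on $\Gamma$, and $[h]:=h(b)-h(0)$. For holomorphic $v$ one has $Dv=v'$.

Write points of the plane as $p+iq$, and put $\xi=p/\alpha$, $\zeta=q/\beta$. For $\kappa\ge1$ the {\bf lens} $\caL_\kappa$ is the convex set where $0<\xi,\zeta<1$ and both $\xi/\zeta$ and $(1-\xi)/(1-\zeta)$ lie in $[1/\kappa,\kappa]$.
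\end{definition}

Note that $m\ge|b|\sin\eps$ and $\Lambda\le\sqrt2|b|$. In this subsection and in Section \ref{sym}, $\|\cdot\|$ is the norm of $L^2(ds)$.

Extend $\Gamma$ to the periodic curve $\Gamma_\infty=(\Gamma\cup-\Gamma)+2b\mathbb Z$. Both $p$ and $q$ increase along it, so it is a graph over the diagonal with Lipschitz constant at most one. Let $\Omega$ be the region above it, and put $\mathbf e=-1+i$. Each $Y\in\Omega$ is uniquely $X+t\mathbf e$ with $X\in\Gamma_\infty$ and $t>0$. With absolute constants, $t\approx\operatorname{dist}(Y,\Gamma_\infty)$ and the area element is $dA\approx ds\,dt$.

A {\it polynomial} is a finite sum $x=\sum c_ke^{i\pi kY/b}$. Denote by $x^+$ and $x^-$ its parts with $k>0$ and $k<0$. They decay exponentially in the directions $\mathbf e$ and $-\mathbf e$ respectively. Put $x_t:=x(\cdot+t\mathbf e)$. Norms of polynomials are taken over one period of $\Gamma_\infty$.

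The map $Y\mapsto e^{i\pi Y/b}$ sends a period onto a Jordan curve around $0$. By Walsh's theorem \cite{Wa}, Laurent polynomials are uniformly dense in the continuous functions on such a curve. So polynomials are dense in $L^2$ of a period. Taking odd and even parts and then primitives shows that odd polynomials are dense in $L^2(I)$ and in $H^1_0(I)$, and that even polynomials are dense in $H^1(I)$.

The following theorem is the only deep result used.

\begin{theorem}[\cite{CMM,CJS}]\label{cjs}
There is an absolute $C$ so that for every graph $\mathcal G$ with Lipschitz constant at most one and every $x\in L^2(\mathcal G)$,
$$
\int_{\CC\setminus\mathcal G}\Big|\int_{\mathcal G}\frac{x(X)\,dX}{(X-Y)^2}\Big|^2\operatorname{dist}(Y,\mathcal G)\,dA(Y)\le C\int_{\mathcal G}|x|^2\,ds .
$$
\end{theorem}

\begin{lemma}\label{square}
For $n\ge1$ and polynomials $x$ define $S_n(x)^2:=\int_0^\infty\|\partial^nx^+_t\|^2\,t^{2n-1}dt$, where $\partial$ is the complex derivative. With constants depending only on $n$,
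$$
\|x^+\|\lesssim S_n(x)\lesssim\|x\| .
$$
Hence $S_n(x)\approx\|x\|$ if $x$ is odd, or is even with no constant term.
\end{lemma}

{\bf Proof.} By residues, $(2\pi i)^{-1}\int_{\Gamma_\infty}x(X)(X-Y)^{-2}dX$ equals $\partial x^+$ above the curve and $-\partial x^-$ below it. Apply Theorem \ref{cjs} to the restriction of $x$ to $k$ periods, divide by $k$, and let $k\to\infty$. The kernel is integrable at infinity, so this gives $S_1(x)\lesssim\|x\|$, and the same bound for $x^-$ below the curve. Cauchy's inequalities on discs of radius half the distance to $\Gamma_\infty$ give the upper bounds for all $n$.

For polynomials $x,y$, with integrals over a period,
$$
\int x^+y\,dY=\frac{(-2i\mathbf e)^{2n}}{(2n-1)!}\int_0^\infty t^{2n-1}\int\partial^nx^+_t\;\partial^ny^-_{-t}\;dY\,dt ,
$$
as one checks on exponentials. The right side is $\lesssim S_n(x)\|y\|$. The lower bound follows by density. In the two cases of the last assertion, $x(Y)=x^+(Y)\mp x^+(-Y)$. \qed

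\section{Analysis of the stretched BVP}\label{S3}

\subsection{The symmetrizer in one variable}\label{sym}

Suppose that $\Gamma$, without its endpoints, lies in $\caL_\kappa$. Throughout this subsection the constants $C$, $1/c$, and those implied by $\lesssim$ are at most an absolute constant times an absolute power of $\kappa$. In particular they do not depend on $\eps$ or $b$. For $u\in H^1(I)$ define
$$
K(u)^2:=\inf_{w\in H_0^1(I)}\big\{\|D(u-w)\|^2+\|w\|^2\big\},\qquad
\delta:=\frac{\min(1,m)}{|b|},\qquad
\caD(u):=\eps\|Du\|^2+\delta K(u)^2 .
$$
Both $K^2$ and $\caD$ are nonnegative hermitian forms, and $\caD(u)\lesssim(m/|b|)\|Du\|^2$. The term $\delta K^2$ measures the absorption along the curve as a whole. It is what allows one to reach the imaginary axis.

\begin{proposition}{\bf (Symmetrizer)}\label{P}
There is a linear operator $M$, bounded on $L^2(I)$ and on $H^1(I)$, with the following properties.

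{\bf i.} $\langle x,y\rangle_*:=\int x\,\overline{My}\,dY$ is a scalar product, and $\|x\|_*\approx\|x\|$.

{\bf ii.} For $u\in H^1(I)$, $\overline{Mu}=\varpi\overline u$ at both endpoints.

{\bf iii.} For $u\in H^1(I)$,
$$
\Im\int_IDu\;\overline{\partial_sMu}\;ds\ \le\ -c\,\big(\caD(u)+\eps\|\partial_sMu\|^2\big).
$$
\end{proposition}

{\bf Strategy of proof.} For a Hilbert seminorm $\|\cdot\|_\bullet$ and $u,\theta\in H^1(I)$ set
\begin{equation}\label{defF}
\begin{aligned}
\caF_\bullet(u,\theta)&:=\Im\big(\langle-D\theta,u\rangle_\bullet+\varpi[\theta\overline u]\big)\\
&\phantom{:}=\tfrac14\|-D\theta+iu\|_\bullet^2-\tfrac14\|-D\theta-iu\|_\bullet^2+\Im\big(\varpi[\theta\overline u]\big).
\end{aligned}
\end{equation}
The goal is the inequality
\begin{equation}\label{goal}
\caF_*(u,\theta)\le-c\,\caD(u)+C\eps^{-1}\|\theta-Du\|^2 .
\end{equation}
Three seminorms are built. The first handles functions that vanish at the ends. The second handles entire functions, which can be moved from $\Gamma$ to the chord $[0,b]$. The third is dual to the second and supplies the cross terms at the boundary. The first two rest on the identity
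\begin{equation}\label{pq}
\Im\big(-\Phi''\,\overline\Phi\big)=\tfrac12\,\partial_p\partial_q|\Phi|^2\qquad\text{for holomorphic }\Phi .
\end{equation}

\subsubsection{Functions that vanish at the ends}

\begin{lemma}\label{weight}
There are an absolute integer $n\ge2$ and a $2b$-periodic function $W$ on $\CC$, zero outside $\Omega$, so that $W\approx t^{2n-1}$ in $\Omega$ and, as distributions on $\CC$,
$$
-\partial_p\partial_qW\ \ge\ c\,\Big(\eps+\frac{\min(t,m)}{|b|}\Big)\,t^{2n-3}\,\mathbf 1_\Omega .
$$
\end{lemma}

{\bf Proof.} Take $W=W_0+W_1$. The first term is a power of a regularized distance of the kind used in \cite{DFM}. For $Y\in\Omega$ let
$$
H(Y):=\int_{\CC\setminus\Omega}|Y-X|^{-3}\,dA(X).
$$
The complement of $\Omega$ contains a quadrant with vertex at each point of $\Gamma_\infty$, so $H\approx1/t$. The divergence theorem gives
$$
h_1:=\partial_pH=\int_{\Gamma_\infty}|Y-X|^{-3}\,dq,\qquad
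h_2:=-\partial_qH=\int_{\Gamma_\infty}|Y-X|^{-3}\,dp .
$$
Thus $h_1+h_2\approx t^{-2}$ and $\min(h_1,h_2)\gtrsim\eps t^{-2}$. Differentiating either formula gives $|\partial_p\partial_qH|\lesssim\min(h_1,h_2)/t$. Consequently $H|\partial_p\partial_qH|\le C_1h_1h_2$ with $C_1$ absolute. Choose $k=2n-1\ge\max(C_1,3)$ and $W_0:=H^{-k}$. Its extension by zero is $C^2$, and
$$
-\partial_p\partial_qW_0=kH^{-k-2}\big((k+1)h_1h_2+H\partial_p\partial_qH\big)\ge k^2H^{-k-2}h_1h_2-kC_1H^{-k-2}h_1h_2+kH^{-k-2}h_1h_2\gtrsim\eps\,t^{2n-3}.
$$

Let $W_1(Y)$ be the integral of $|b|^{-1}\min(t,m)\,t^{2n-3}\mathbf 1_\Omega$ over the quadrant $Y+\{p>0,\ q<0\}$. Then $-\partial_p\partial_qW_1$ equals that density, and $W_1=0$ outside $\Omega$. It remains to bound $W_1$ above.

Let $Y=X+t\mathbf e$, and let $X'+t'\mathbf e\in\Omega$ be in the quadrant. If $X'$ precedes $X$, then $0\le p(X)-p(X')<t-t'$. If it follows $X$, then $0\le q(X')-q(X)<t-t'$. Both coordinates increase by at least $2m$ per period. Therefore $t'<t$, and $X'$ lies in an arc of length $\lesssim|b|(1+t/m)$. Hence
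$$
W_1(Y)\lesssim\min(t,m)(1+t/m)\,t^{2n-2}\le2t^{2n-1}.
$$
\qed

\begin{lemma}\label{L0}
There is a Hilbert norm $\|\cdot\|_0\approx\|\cdot\|$ on $L^2(I)$ so that for $w\in H_0^1(I)$ and $\theta\in H^1(I)$,
$$
\caF_0(w,\theta)\le-c\,\caD(w)+C\eps^{-1}\|\theta-Dw\|^2 .
$$
\end{lemma}

{\bf Proof.} For odd polynomials define
$$
\langle x,y\rangle_0:=\int_{\Omega/2b\mathbb Z}\partial^nx^+\;\overline{\partial^ny^+}\;W\,dA .
$$
By Lemmas \ref{square} and \ref{weight}, this extends to an equivalent scalar product on $L^2(I)$. By density it suffices to treat an odd polynomial $w$ and an even polynomial $\theta$.

Put $h=w^+$. Apply \eqref{pq} to $\Phi=\partial^nh$ and integrate by parts on the cylinder $\CC/2b\mathbb Z$. This is legitimate because $W$ vanishes below the curve and $\Phi$ decays exponentially above it. One finds
$$
-\Im\langle-w'',w\rangle_0\gtrsim\eps\,S_{n-1}(w')^2+\frac J{|b|},\qquad
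J:=\int_0^\infty\|\partial^nh_t\|^2\min(t,m)\,t^{2n-3}\,dt .
$$
Here $S_{n-1}(w')\approx\|Dw\|$.

To use $J$, let $t_0=\min(1,m)$. Lemma \ref{square} applied to $h'_t$ gives $\|h_t'\|^2\lesssim\int_t^\infty\|\partial^nh_r\|^2r^{2n-3}dr$. Therefore $\int_0^{t_0}\|h'_t\|^2dt\lesssim J$. The average $\wt h:=t_0^{-1}\int_0^{t_0}h_t\,dt$ then satisfies
$$
\|\wt h'\|^2\lesssim J/t_0,\qquad\|h-\wt h\|^2\lesssim t_0J\le J/t_0 .
$$
Use the odd polynomial $(h-\wt h)(Y)-(h-\wt h)(-Y)$ as the competitor in the definition of $K(w)$. This gives $K(w)^2\lesssim J/t_0$. Thus $\Im\langle-w'',w\rangle_0\le-c\,\caD(w)$.

Finally let $g=\theta-w'$. The Cauchy--Schwarz inequality gives
$$
|\langle g',w\rangle_0|\lesssim S_{n+1}(g)\,S_{n-1}(w')\lesssim\|g\|\,\|Dw\| .
$$
Since $[\theta\overline w]=0$, Young's inequality completes the proof. \qed

\subsubsection{Entire functions and the dual norm}

\begin{lemma}\label{L1}
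There is a prehilbert norm $\|\cdot\|_1$ on the entire functions so that
$$
\|v\|\lesssim\|v\|_1\qquad\text{and}\qquad\caF_1(v,v')\le-c\,\caD(v).
$$
\end{lemma}

{\bf Proof. Step 1. The norm.} On the unit square let
$$
\Psi_0:=\min(\xi,\zeta)-\frac{\xi\zeta}{\xi+\zeta-\xi\zeta}=\frac{\min(\xi,\zeta)^2\,(1-\max(\xi,\zeta))}{\xi+\zeta-\xi\zeta}\ge0,\qquad
\psi_0:=\frac{2\xi\zeta}{(\xi+\zeta-\xi\zeta)^3}.
$$
The function $\Psi_0$ is the difference of the distribution functions of two probability measures. One is uniform on the diagonal, and the other is $\psi_0\,d\xi d\zeta$. Both have uniform marginals. Therefore, for smooth $\varphi$,
\begin{equation}\label{copula}
\iint\Psi_0\,\partial_\xi\partial_\zeta\varphi\;d\xi d\zeta=\int_0^1\varphi(\xi,\xi)\,d\xi-\iint\psi_0\,\varphi\;d\xi d\zeta .
\end{equation}
Set $\Psi(\xi,\zeta):=\Psi_0(\xi,\zeta)+\Psi_0(1-\xi,1-\zeta)$, and define $\psi$ from $\psi_0$ in the same way. Let $\varrho:=\min(\xi,\zeta,1-\xi,1-\zeta)$. On $\caL_{3\kappa}$ the formulas show that $\Psi\gtrsim\varrho$ and $\psi\gtrsim1/\varrho$. Define
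$$
\|v\|_1^2:=|b|\int_0^1|v(\xi b)|^2\,d\xi+\frac{\alpha^2\beta^2}{|b|}\iint|v'|^2\,\Psi\;d\xi d\zeta ,
$$
where $v'$ is evaluated at $\alpha\xi+i\beta\zeta$.

{\bf Step 2. Comparison with $\Gamma$.} For $Y\in\Gamma$, the disc with center $Y$ and radius $m\varrho(Y)/2$ lies in $\caL_{3\kappa}$, and $\varrho\approx\varrho(Y)$ on it. A given point $Y'$ belongs to these discs only for $Y$ in a set of length $\lesssim m\varrho(Y')$. The mean value inequality and Fubini's theorem give
\begin{equation}\label{mean}
\|v\|^2\lesssim\int_{\caL_{3\kappa}}|v|^2\frac{dA}{m\varrho}\le|b|\iint_{\caL_{3\kappa}}|v|^2\,\frac{d\xi d\zeta}{\varrho}.
\end{equation}
Suppose that $\alpha\le\beta$. Each slice $\zeta={\rm const}$ of $\caL_{3\kappa}$ is an interval that meets the diagonal. On it $\varrho\approx\min(\zeta,1-\zeta)$, and its length in $\xi$ is $\lesssim\varrho$. Therefore
$$
\int_{\rm slice}|v|^2\frac{d\xi}\varrho\lesssim|v(\zeta b)|^2+\alpha^2\int_{\rm slice}|v'|^2\varrho\;d\xi .
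$$
Since $|b|^2\le2\beta^2$, this proves $\|v\|\lesssim\|v\|_1$. If $\beta\le\alpha$, use vertical slices.

{\bf Step 3. Dissipation.} Put $T=\int_0^1|v'(\xi b)|^2d\xi$. Integrate by parts along the chord. The first term of the norm contributes $-\varpi[v'\overline v]+\varpi^2|b|T$ to $\langle-v'',v\rangle_1$, and $\Im\varpi^2=-2\alpha\beta/|b|^2$. By \eqref{pq} and \eqref{copula}, the second term contributes
$$
\frac{\alpha\beta}{2|b|}\Big(2T-\iint|v'|^2\psi\;d\xi d\zeta\Big)
$$
to the imaginary part. Add these and apply \eqref{mean} to $v'$ to find
$$
\caF_1(v,v')\le-\frac{\alpha\beta}{2|b|}\iint|v'|^2\psi\;d\xi d\zeta\le-c\,\frac m{|b|}\,\|Dv\|^2 .
$$
Since $\caD(v)\lesssim(m/|b|)\|Dv\|^2$, the lemma follows. \qed

The following observation is used twice. {\it For every entire $h$, the equation $-v''-iv=h$ has an entire solution with any prescribed values at $0$ and $b$.} Indeed, $e^{i\pi/4}b$ is not real, so $\sin(e^{i\pi/4}b)\ne0$.

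\begin{lemma}\label{L2}
The Hilbert seminorm on $L^2(I)$ defined by
$$
\|x\|_2^2:=\sup_{h\ {\rm entire}}\Big\{2\Re\Big(\varpi\int xh\,dY\Big)-\|h\|_1^2\Big\}
$$
satisfies $\|x\|_2\lesssim\|x\|$. For $y,\theta\in H^1(I)$,
$$
\caF_2(y,\theta)\le C\eps^{-1}\|\theta-Dy\|^2 .
$$
\end{lemma}

{\bf Proof.} The first bound follows from Lemma \ref{L1}. Put $x_\pm=-D\theta\pm iy$. Given an entire $h_-$, solve $-v''-iv=h_-$ with $v=\overline y$ at both ends, and put $h_+=-v''+iv$. Then
$$
\int(x_+h_--x_-h_+)\,dY=2i\int(vD\theta-yv'')\,dY=2i\Big([\theta\overline y]-[v'\overline v]-\int(\theta-Dy)\,v'\,dY\Big).
$$
By \eqref{defF} and Lemma \ref{L1},
$$
-\|h_-\|_1^2\le-\|h_+\|_1^2-4\Im(\varpi[v'\overline v])-c\,\eps\|Dv\|^2 .
$$
Multiply the identity by $2\varpi$, take real parts, and add the inequality. The terms $[v'\overline v]$ cancel, leaving
$$
2\Re\Big(\varpi\int x_+h_-\,dY\Big)-\|h_-\|_1^2\le\|x_-\|_2^2-4\Im(\varpi[\theta\overline y])+4\|\theta-Dy\|\,\|Dv\|-c\,\eps\|Dv\|^2 .
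$$
Use Young's inequality and take the supremum over $h_-$. \qed

\subsubsection{Proof of Proposition \ref{P}}

{\bf Step 1. The scalar product.} Define
$$
\|x\|_*^2:=\inf_{h\ {\rm entire}}\Big\{\|x-h\|_0^2+\tfrac12\|h\|_1^2+\tfrac12\|2x-h\|_2^2\Big\}.
$$
This is the square of a quotient of a Hilbert seminorm, so it is a hermitian form. The choice $h=0$ gives $\|x\|_*\lesssim\|x\|$. The inequality $\|x\|\lesssim\|x-h\|_0+\|h\|_1$ gives the converse. Define $M$ by part {\bf i} of the proposition.

{\bf Step 2. Proof of \eqref{goal}.} Let $x_\pm=-D\theta\pm iu$. Given an entire $h_-$, solve $-v''-iv=h_-$ with $v=u$ at both ends, and put $h_+=-v''+iv$. Then $u-v\in H^1_0(I)$ and
$$
x_\pm-h_\pm=-D(\theta-v')\pm i(u-v),\qquad2x_\pm-h_\pm=-D(2\theta-v')\pm i(2u-v).
$$
At the ends $v=2u-v=u$, so
$$
\tfrac12[v'\overline v]+\tfrac12\big[(2\theta-v')\overline{(2u-v)}\big]=[\theta\overline u].
$$
Use $h_+$ as a competitor for $\|x_+\|_*$, and let $h_-$ run through a minimizing sequence for $\|x_-\|_*$. The second formula in \eqref{defF} gives
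$$
\caF_*(u,\theta)\le\sup_v\Big\{\caF_0(u-v,\theta-v')+\tfrac12\caF_1(v,v')+\tfrac12\caF_2(2u-v,2\theta-v')\Big\},
$$
where $v$ ranges over entire functions equal to $u$ at the ends. Lemmas \ref{L0}, \ref{L1} and \ref{L2} bound the right side by the supremum of $-c(\caD(u-v)+\caD(v))+C\eps^{-1}\|\theta-Du\|^2$. Since $\caD(u)\le2\caD(u-v)+2\caD(v)$, this proves \eqref{goal}.

{\bf Step 3. Consequences for $M$.} Fix $u\in H^1(I)$. By \eqref{goal}, the complex linear functional
$$
\theta\mapsto-\int_I\partial_s\theta\;\overline{Mu}\,ds+\varpi[\theta\overline u]
$$
has imaginary part bounded above on $\{\theta\in H^1:\|\theta\|\le1\}$. It is therefore continuous for the $L^2$ norm. This forces $Mu\in H^1(I)$ and proves {\bf ii}. The closed graph theorem shows that $M$ is bounded on $H^1(I)$.

The functional equals $\int\theta\,\overline{\partial_sMu}\,ds$, so \eqref{goal} extends to all $\theta\in L^2(I)$. With the constant $C$ of \eqref{goal}, choose $\theta=Du+i(\eps/2C)\,\partial_sMu$. This gives {\bf iii}. \qed

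\subsection{Main {\it a priori} estimate}

\begin{theorem}\label{apriori}
Let $u\in\V$ and $F=L(\tau)u$.

{\bf i.} If $\Re\tau>0$, then with absolute constants,
$$
\Big(\frac{\Re\tau}{|\tau|}\Big)^2\big(|\tau|^2\|u\|_\tau^2+\|\wt\partial u\|_\tau^2\big)+\frac{|\tau|\Re\tau}{|\tau|+\sigma^*}\|u\|^2_{L^2(\partial\Q)}\le C\Big(1+\frac{\sigma^*}{\Re\tau}\Big)^N\|F\|_\tau^2 .
$$

{\bf ii.} Assume {\rm (P)} and use the absorptions $\mu\sigma_j$, $\mu\ge1$. For $\Re\tau\ge0$, $\tau\ne0$, with $C$ independent of $\tau$ and $\mu$,
$$
\eta(\tau)^2\big(|\tau|^2\|u\|_\tau^2+\|\wt\partial u\|_\tau^2\big)+\frac{\eta(\tau)|\tau|^2}{1+|\tau|}\|u\|^2_{L^2(\partial\Q)}\le C\mu^2\|F\|_\tau^2 .
$$
\end{theorem}

{\bf Proof.} The conjugate matrices $\overline{A_j}$ have the same algebraic properties as the $A_j$, so assume $\Im\tau\ge0$. In part {\bf i} put $\mu=1$.

{\bf Step 1. Change of variables.} Introduce the bilipschitz variables $s_j$ by $ds_j=|\tau+\mu\sigma_j|\,dx_j$. The norms of $L^2$ and $H^1$ in these variables are marked with a subscript $s$, and $\nabla_s$ is the gradient. Then
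\begin{equation}\label{convert}
\|u\|_s^2=|\tau|^3\|u\|_\tau^2,\qquad\|\nabla_su\|_s^2=|\tau|\,\|\wt\partial u\|^2_\tau .
\end{equation}
For a real $\gamma$ put $z_j:=e^{-i\gamma}(\tau+\mu\sigma_j)/|\tau+\mu\sigma_j|$ and $D_j:=z_j^{-1}\partial_{s_j}$. The equation becomes
\begin{equation}\label{rot}
e^{i\gamma}u+\sum_jA_jD_ju=g,\qquad g:=e^{i\gamma}F/\tau .
\end{equation}
Two choices of $\gamma$ are used.

(A) When $\Re\tau>0$, take $\gamma=-\frac12(\frac\pi2-\arg\tau)$.

(B) When (P) holds and $\arg\tau\ge\pi/4$, take $\gamma=c_1\min(1,|\tau|)/(|\tau|+\mu)$. The constant $c_1>0$ is small and independent of $\tau,\mu$. In particular it is chosen so that $4\gamma\le\arg(\tau+\mu\sigma_j)$ everywhere.

In both cases $z_j$ satisfies Definition \ref{curve} with $\eps=|\gamma|$. Denote the corresponding objects by $\Gamma_j$, $\delta_j$, $M_j$.

{\bf Step 2. The lens condition.} Consider the means of $\Re\tau+\mu\sigma_j$ over the subintervals of $I_j$ that share an endpoint with $I_j$. Any two of them have ratio at most $\kappa_0$, where in part {\bf i} one can take $\kappa_0=1+\sigma^*/\Re\tau$. Under (P) one can take $\kappa_0=2\sigma^*/((1-r_0)\sigma_*)$, independent of $\tau$ and $\mu$.

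Take such a subinterval, of length $rL_j$. The real and imaginary parts of the integral of $\tau+\mu\sigma_j$ over it are within a factor $\kappa_0$ of $r$ times those of the integral over $I_j$. Multiplication by $e^{-i\gamma}$ replaces one of the two parts by a combination of both with nonnegative coefficients. It multiplies the other by a factor in $[\frac12,1]$, because the rotation covers at most half of the angle to the axis that it approaches. Hence $\Gamma_j$ satisfies the lens condition with $\kappa=4\kappa_0^2$. Constants below are controlled by powers of $\kappa$.

{\bf Step 3. The energy identity.} Let $M_j$ act in the variable $s_j$, and put
$$
\phi:=M_1M_2M_3u,\qquad Z:=z_1z_2z_3 .
$$
The $M_j$ commute with one another and with constant matrices. By Proposition \ref{P}.ii, $\phi\in\V$. Moreover $\int Z(u,\phi)\,ds=\|u\|_*^2$ is the squared norm for the tensor product of the three scalar products, so $\|u\|_*\approx\|u\|_s$. Define the norm $\|u\|_{*,j}$ on the two faces perpendicular to the $j^{\rm th}$ axis in the same way, using the other two variables.

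Take the scalar product of \eqref{rot} with $e^{-i\gamma}\phi+\sum_k\overline{z_k}^{\,-1}A_k\partial_{s_k}\phi$, multiply by $Z$, and integrate. For $j\ne k$ the weight $Z/(z_jz_k)$ depends only on the third variable, so the mixed terms cancel by Lemma \ref{null}. The terms with one derivative are $e^{i\gamma}(Z/z_j)\partial_{s_j}(A_ju,\phi)$, and they integrate to boundary terms. Let $\vartheta_j:=\arg\int_{I_j}(\tau+\mu\sigma_j)$, so that $\varpi_j=e^{-i(\vartheta_j-\gamma)}$. The left side becomes
$$
e^{2i\gamma}\|u\|_*^2+\sum_je^{-i(\vartheta_j-2\gamma)}\|u\|_{*,j}^2+\sum_j\int\frac Z{z_j}\,(D_ju,\partial_{s_j}\phi)\,ds .
$$
In the $j^{\rm th}$ integral, expand $u$ in a basis of functions of the other two variables that is orthonormal for their tensor scalar product. Apply Proposition \ref{P}.iii to each coefficient. Taking imaginary parts gives
\begin{equation}\label{energy}
\begin{aligned}
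-\sin2\gamma\,\|u\|_*^2+\sum_j\sin(\vartheta_j-2\gamma)\|u\|^2_{*,j}&+c\,\eps\big(\|\nabla_su\|_s^2+\|\nabla_s\phi\|_s^2\big)\\
&+c\sum_j\delta_jK_j^2\ \le\ C\|g\|_s\big(\|u\|_s+\|\nabla_s\phi\|_s\big).
\end{aligned}
\end{equation}
Here $K_j^2$ is the minimum of $\|D_j(u-w_j)\|_s^2+\|w_j\|_s^2$ over the functions $w_j$ that are $H_0^1$ in $s_j$ with values in $L^2$ of the other variables.

In case (A), $\sin(\vartheta_j-2\gamma)=\cos(\arg\tau-\vartheta_j)$. In case (B), $\sin(\vartheta_j-2\gamma)\ge\frac12\sin\vartheta_j$. In both cases this is $\gtrsim|\tau|/(|\tau|+\mu\sigma^*)$.

{\bf Step 4. The term of order zero.} In case (A), $-\sin2\gamma\ge\eps$ and this term is positive. In case (B) it must be absorbed. Pair \eqref{rot} with $\phi$ alone, again with weight $Z$. Write $D_ju=D_j(u-w_j)+D_jw_j$ with the minimizing $w_j$, and integrate the second summand by parts. With $K^2=\sum K_j^2$, this gives
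$$
\|u\|_s^2\lesssim(\|g\|_s+K)\|u\|_s+K\|\nabla_s\phi\|_s,\qquad\text{so}\qquad
\|u\|_s^2\lesssim\|g\|_s^2+K^2+K\|\nabla_s\phi\|_s .
$$
Add $3\gamma\|u\|_*^2$ to both sides of \eqref{energy}. On the right it is at most
$$
C\gamma(\|g\|_s^2+K^2)+\tfrac12c\,\eps\|\nabla_s\phi\|_s^2 .
$$
The endpoint of $\Gamma_j$ has real part at least $\int\sigma_j>0$, imaginary part at least $L_j\Im\tau/2$, and modulus $\lesssim|\tau|+\mu$. Hence $\delta_j\gtrsim\min(1,|\tau|)/(|\tau|+\mu)$, with a constant independent of $c_1$. For $c_1$ small, $C\gamma K^2$ is therefore absorbed by $c\sum\delta_jK_j^2$.

In both cases Young's inequality now gives
$$
\eps^2\|u\|_{H^1_s}^2+\frac{\eps|\tau|}{|\tau|+\mu\sigma^*}\sum_j\|u\|^2_{*,j}\ \lesssim\ \|g\|_s^2 .
$$
Use \eqref{convert} and $\sum\|u\|_{*,j}^2\gtrsim|\tau|^2\|u\|^2_{L^2(\partial\Q)}$. In case (A), $\eps\ge\Re\tau/(2|\tau|)$, which proves {\bf i}. Under (P), the better of the available choices has $\eps\gtrsim\eta(\tau)/\mu$, which proves {\bf ii}. \qed

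\subsection{The free space kernel}

Assume (Z), use the absorptions $\mu\sigma_j$, and let $\Re\tau>0$. For $x,y\in\Q$ define
$$
w_j:=\int_{y_j}^{x_j}(\tau+\mu\sigma_j),\qquad\rho:=\Big(\sum w_j^2\Big)^{1/2},\qquad
E:=\frac{e^{-\rho}}{4\pi\rho}\Big(I+\Big(\frac1\rho+\frac1{\rho^2}\Big)A(w)\Big),
$$
$$
R_0(\tau)F(x):=\tau^2\int_\Q E(x,y)\,\Pi(\tau,y)F(y)\,dy .
$$
The arguments of the $w_j^2$ lie between $0$ and $2\arg\tau$. So $|\rho|^2\ge\cos(\arg\tau)|w|^2$, and the root with $\Re\rho>0$ is holomorphic in $\tau$. Thus $R_0(\tau)$ is a holomorphic family of weakly singular operators on $L^2(\Q)$.

For real $\tau$, the change of variables
\begin{equation}\label{X}
X_j=x_j+\frac\mu\tau\int_0^{x_j}\sigma_j
\end{equation}
turns $L(\tau)$ into $\tau+A(\partial_X)$, and $R_0(\tau)$ into convolution with its fundamental solution. For these $\tau$, therefore, $R_0F\in H^1(\Q)$, $LR_0F=F$, and $R_0Lv=v$ for $v\in H^1(\Q)$ of compact support. For all $\Re\tau>0$, the part of $R_0$ acting from $\ell\Q$ to $\ell\Q$ agrees with the unstretched resolvent on $\RR^3$.

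\begin{lemma}\label{free}
{\bf i.} Let $\ell<r<1$ with $\Theta(r)>0$, and put $S:=\Q\setminus r\Q$. With $C,N$ independent of $\tau$ and $\mu$,
$$
\|R_0\|_{L^2(\ell\Q)\to L^2(S)}\le C\mu^Ne^{-\mu\Theta(r)}\min(1,|\tau|)^2,\qquad
\|R_0\|_{L^2(S)\to L^2(\ell\Q)}\le\frac{C\mu^Ne^{-\mu\Theta(r)}}{\min(1,|\tau|)} .
$$

{\bf ii.} For $\mu=1$ and $|\tau|\le1$, $R_0:L^2(\ell\Q)\to L^2(\Q)$ is uniformly bounded.
\end{lemma}

{\bf Proof.} Assume $\Im\tau\ge0$. Write $w_j=\pm(p_j+iq_j)$ with $p_j\ge0$ and $q_j=\Im\tau\,|x_j-y_j|$. Then
\begin{equation}\label{rho}
\rho^2=|p|^2-|q|^2+2i\,p\cdot q .
\end{equation}

{\bf i.} Since $|\rho|^2\le|p|^2+|q|^2$, \eqref{rho} gives $|\Im\rho|\le|q|$. Also $\Re\rho\,\Im\rho=p\cdot q$. This yields the familiar lower bound for the complex distance (compare \cite{CW}), $\Re\rho\ge\sum p_j|x_j-y_j|/|x-y|$. For $x\in S$ and $y\in\ell\Q$ it implies
\begin{equation}\label{decay}
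\Re\rho\ge\Re\tau\,|x-y|+\mu\Theta(r).
\end{equation}
It suffices to show that the operator with kernel $E$, from $L^2(\ell\Q)$ to $L^2(S)$, has norm at most $C\mu^Ne^{-\mu\Theta(r)}(1+|\tau|)^{-2}$. Indeed, exchanging $x$ and $y$ only changes the sign of $w$, so the same proof applies in the other direction. Moreover $\Pi=1$ on $\ell\Q$, and $|\Pi|\le C\mu^3\min(1,|\tau|)^{-3}$ on $S$.

For $|\tau|\le C_1\mu$, the pointwise bound from \eqref{decay} is enough. For $|\tau|\ge C_1\mu$, write $w=\tau(x-y)+\mu\Sigma(x)$ with $\Sigma_j=\int_0^{x_j}\sigma_j$. The distance $|x-y|$ is bounded below. If $C_1$ is large, $\rho/\tau$ is thus the holomorphic extension of the euclidean norm, evaluated at $x-y+\mu\Sigma/\tau$. So $\rho-\tau|x-y|$ and its $y$-derivatives are $O(\mu)$. With \eqref{decay} this gives
$$
E=\frac{e^{-\tau|x-y|}}{4\pi\tau|x-y|}\;\mathsf a(x,y),\qquad\sup_{x\in S}\|\mathsf a(x,\cdot)\|_{C^4(\ell\overline\Q)}\le C\mu^4e^{-\mu\Theta(r)} .
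$$
Extend $\mathsf a$ in $y$ to a periodic function on a larger box, by a bounded linear extension operator for $H^4$. Its Fourier coefficients $\mathsf a_k(x)$ satisfy $\sum_k\sup_x|\mathsf a_k|\le C\mu^4e^{-\mu\Theta(r)}$.

It remains to bound convolution with $e^{-\tau|x|}/(4\pi|x|)$, truncated to $|x|\le T:=\operatorname{diam}\Q$. This is the Fourier multiplier $\int_0^Te^{-\tau t}|\xi|^{-1}\sin(t|\xi|)\,dt$. An integration by parts bounds it by $2T/|\tau|$, which completes the proof of {\bf i}.

{\bf ii.} Now $|\rho|\le|w|\le C$ and $|w|\ge|\tau||x-y|$. The kernel of $R_0$ is $\lesssim|\tau|^2|w||\rho|^{-3}$. Where $|\rho|^2\ge|w|^2/10$ this is $\lesssim|x-y|^{-2}$, which passes Schur's test.

Elsewhere, \eqref{rho} shows that $|p|^2,|q|^2\ge\frac9{20}|w|^2$ and $p\cdot q\le\frac1{20}|w|^2$. In particular $\Im\tau\approx|\tau|$. A largest component $p_j$ of $p$ and a largest component $q_k$ of $q$ must have $j\ne k$. Partition the set according to $(j,k)$, and let $l$ be the third index. Let $p'$ be $p$ without its $k^{\rm th}$ component, so $p'$ is independent of $x_k,y_k$. By \eqref{rho},
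$$
|\rho|^2\gtrsim|w|\Big(\big||p|-|q|\big|+q_j+p_k\Big)\ge|w|\Big(q_j+\big||p'|-|q|\big|\Big).
$$
The kernel is therefore
$$
\lesssim|x_l-y_l|^{-1/2}\Big(|x_j-y_j|+\Big||x-y|-\frac{|p'|}{\Im\tau}\Big|\Big)^{-3/2}.
$$
On this piece $|x_k-y_k|\ge|x-y|/\sqrt3$, so $|x-y|$ can replace $|x_k-y_k|$ as a variable of integration. Integrating in $x_k$, or in $y_k$, leaves $C|x_l-y_l|^{-1/2}|x_j-y_j|^{-1/2}$. This is integrable, and Schur's test applies again. \qed

\section{Proofs of the Main Theorems}\label{S4}

\subsection{The stretched equation, proof of Theorem \ref{T1}}\label{pfT1}

{\bf Parts i and ii.} Join the parameters $(1,0)$ to $(\tau,\sigma)$ by a segment. The corresponding operators $\V\to L^2(\Q)$ form a norm continuous family. By Theorem \ref{apriori}, each is injective with closed range, so the index is constant. By Lemma \ref{onto} it is zero. Thus $L(\tau)$ is bijective. Its inverse is holomorphic in $\Re\tau>0$ because $L(\tau)$ is. Under (P) the inverse is continuous up to the imaginary axis, away from $0$.

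Estimates \eqref{e1} and \eqref{e2} follow from Theorem \ref{apriori}, since $1\le|\Pi|\le(1+\sigma^*/|\tau|)^3$ and $|\partial_ju|\le(1+\sigma^*/|\tau|)|\wt\partial_ju|$.

{\bf Part iii.} For $|\tau|\ge1$, \eqref{e3} follows from Theorem \ref{apriori}.ii, because then $\eta(\tau)|\tau|\ge\Re\tau+\frac12$. Low frequencies require a comparison with $R_0$. The comparison is carried out for all $\Re\tau>0$ and all $\mu\ge1$, since it also yields Theorem \ref{T3}. Put $\mathsf t:=\min(1,|\tau|)$.

{\bf Step 1. A bound for general sources.} For every $G\in L^2(\Q)$,
\begin{equation}\label{crude}
\|RG\|+\|RG\|_{L^2(\partial\Q)}\le C\mu^N\mathsf t^{-3}\|G\| .
\end{equation}
For $|\tau|\ge1$ this is immediate from Theorem \ref{apriori}.ii. By \eqref{convert}, that theorem implies
\begin{equation}\label{Hs}
\|RG\|_{H^1_s}\le C\mu\,\eta(\tau)^{-1}\|G/\tau\|_s .
\end{equation}
For $|\tau|\le1$ the right side is at most $C\mu^N|\tau|^{-2}\|G\|$. The sides of the box in the $s$ variables have length at least $\int\sigma_j>0$. So the $H^1_s$ norm controls the $L^2$ norm, in the $s$ variables, on every slice $x_j={\rm const}$, including the faces. On such a slice $dx_kdx_l\le|\tau|^{-2}ds_kds_l$. This proves \eqref{crude}.

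{\bf Step 2. Two identities.} Choose $r<1$ with $r>\max(r_0,\ell)$, so that $\Theta(r)>0$. Let $\chi=\prod\chi_j(x_j)$, with $\chi_j\in C_0^\infty(I_j)$ equal to $1$ on $rI_j$. The matrix function
$$
B:=[L,\chi]=\sum_jA_j\wt\partial_j\chi
$$
vanishes outside $S=\Q\setminus r\Q$. By (P), $|B|\le C\mathsf t$.

Let $F$ be supported in $\ell\overline\Q$, and put $v:=RBR_0F$. For real $\tau$,
$$
L(\chi R_0F)=F+BR_0F,\qquad L(\chi v)=\chi BR_0F+Bv .
$$
Therefore
\begin{equation}\label{ident}
RF=\chi R_0F-v,\qquad\chi v=R_0\big(\chi BR_0F+Bv\big).
\end{equation}
Both sides are holomorphic with values in $L^2(\Q)$. So \eqref{ident} holds for all $\Re\tau>0$.

{\bf Step 3. Conclusion.} Lemma \ref{free}.i and \eqref{crude} give
\begin{equation}\label{vest}
\|BR_0F\|\le C\mu^N\mathsf t^3e^{-\mu\Theta(r)}\|F\|,\qquad
\|v\|+\|v\|_{L^2(\partial\Q)}\le C\mu^Ne^{-\mu\Theta(r)}\|F\| .
\end{equation}
The three powers of $\mathsf t$ gained in the first bound exactly compensate the loss in \eqref{crude}. Take $\mu=1$ and $|\tau|\le1$. Near $\partial\Q$ one has $RF=-v$. So \eqref{ident}, \eqref{vest} and Lemma \ref{free}.ii prove \eqref{e3}. The imaginary axis follows by continuity. \qed

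\begin{remark}\label{sharp}
If {\rm (P)} and {\rm (Z)} hold, any weight $\eta'(\tau)$ for which \eqref{e2} is true satisfies $\eta'\lesssim\eta$.

{\rm For $|\tau|\ge1$, take $u=\varphi(x)e^{-i(\Im\tau)x_1}(1,0)$ with $\varphi\in C_0^\infty(\ell\Q)$. Then $\|Lu\|\le(\Re\tau+C)\|u\|$, so $\eta'|\tau|\lesssim1+\Re\tau$.

For $|\tau|\le1$, concentrate test functions at $(x_1^0,0,0)$, where $x_1^0$ is a Lebesgue point of $\sigma_1$ with value $\varsigma\ge\sigma_*$. In the limit \eqref{e2} becomes a constant coefficient inequality for the principal part. By Plancherel's theorem, $\eta'$ is at most a constant times the least singular value of $e^{i\vartheta}A_1+A_2$, where $\vartheta=\arg(\tau/(\tau+\varsigma))$. That matrix has norm at least $\sqrt2$, and its determinant has modulus $2\cos\vartheta$. Finally,
$$
\cos\vartheta=\frac{|\tau|^2+\varsigma\Re\tau}{|\tau|\,|\tau+\varsigma|}\lesssim\eta(\tau).
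$$}
\end{remark}

\subsection{B\'erenger's equation, proof of Theorem \ref{T2}}

Recall the Paley--Wiener theorem. The Laplace transform identifies the functions in $e^{\lambda t}L^2(\RR;H)$ supported in $t\ge0$ with the holomorphic $H$-valued functions on $\Re\tau>\lambda$ whose $L^2$ norms on vertical lines are bounded. Up to a constant factor, the supremum of those norms is the norm of the function.

{\bf Part i.} For any solution, $\wh u\in\V$ solves \eqref{stretched}. Therefore
$$
\wh u=R(\tau)F,\qquad\wh U^j=\frac{\wh f_j-A_j\partial_j\wh u}{\tau+\sigma_j},
$$
which proves uniqueness. Conversely, these formulas define holomorphic functions, and \eqref{stretched} shows that $\sum\wh U^j=\wh u$. Since $\|F\|\le\sum\|\wh f_j\|$ and $|\tau+\sigma_j|\ge|\tau|$, estimate \eqref{e1} and the Paley--Wiener theorem give existence and the stated bound.

{\bf Part ii.} It suffices to show that $\eta(\tau)|\tau|\,\|\wh u\|\le C\|\wh{\mathbf f}\|$. For $|\tau|\ge1$ this is \eqref{e2}.

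For $|\tau|\le1$, put $\mathcal J=\prod|\tau+\sigma_j|$, so that $ds=\mathcal J\,dx$. Then
$$
\|F/\tau\|_s^2\lesssim\sum_j\int|\wh f_j|^2\,\mathcal J\,|\tau+\sigma_j|^{-2}\,dx\lesssim|\tau|^{-1}\|\wh{\mathbf f}\|^2 .
$$
The side lengths in the $s$ variables are bounded above and below. The inequalities of H\"older and Sobolev give
$$
\|\wh u\|^2\le\|\wh u\|^2_{L^6(ds)}\Big(\int_\Q\mathcal J^{-1/2}dx\Big)^{2/3}\lesssim|\tau|^{-1}\|\wh u\|_{H^1_s}^2 .
$$
Combine these two bounds with \eqref{Hs}.

{\bf Part iii.} Here $F=\wh f$. By \eqref{e3}, $u\in L^2(\RR\times\Q)$, and its Fourier transform in time is $\wh u=R(i\omega)\wh f$. Denote the left side of \eqref{uniform} by $\mathcal N(u)$. Write $\|\cdot\|_{(p)}$ for the norm of $L^p(\RR;L^2(\Q))$, and $C_0$ for the continuous functions $\RR\to L^2(\Q)$ that tend to zero at infinity.

{\bf Step 1. A damped unstretched problem.} For $h\in L^2(\RR\times\Q)$, with no restriction on the support, define $Th$ by $\wh{Th}=(1+i\omega+A(\partial))^{-1}\wh h\in\V$. When $h$ is smooth in time, $v=Th$ satisfies
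$$
\frac d{dt}\|v\|^2+2\|v\|^2+\|v\|^2_{L^2(\partial\Q)}=2\Re\int_\Q(h,v)\,dx .
$$
Mollification in time then shows that, in general,
\begin{equation}\label{T}
Th\in C_0,\qquad\mathcal N(Th)\le C\|h\|_{(p)},\quad p=1,2 .
\end{equation}

{\bf Step 2. High frequencies.} Put $u^0=Tf$ and $P:=1+\sum_j\frac{\sigma_j}{i\omega+\sigma_j}A_j\partial_j$, so that
$$
1+i\omega+A(\partial)=L(i\omega)+P .
$$
Then $\wh u=\wh u^0+R(i\omega)P\wh u^0$. Let $|\omega|\ge1$. By Lemma \ref{null}, $\|\nabla\wh u^0\|\le2|\omega|\|\wh u^0\|+\|\wh f\|$. By \eqref{e2}, $PR(i\omega)$ is uniformly bounded on $L^2(\Q)$. Therefore
$$
\|P\wh u\|\lesssim\|P\wh u^0\|\lesssim\|\wh u^0\|+|\omega|^{-1}\|\wh f\| .
$$
The norm of the right side in $L^2(|\omega|\ge1)$ is $\lesssim\|f\|_{(p)}$, for $p=1$ and for $p=2$.

Choose $\varphi\in C_0^\infty(\RR)$ equal to $1$ on $[-1,1]$. Define $u^{\rm hi}$, $f^{\rm hi}$ and $k$ by their transforms $(1-\varphi)\wh u$, $(1-\varphi)\wh f$ and $(1-\varphi)P\wh u$. Then
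$$
u^{\rm hi}=Tf^{\rm hi}+Tk,\qquad\|f^{\rm hi}\|_{(p)}+\|k\|_{(2)}\lesssim\|f\|_{(p)} .
$$
By \eqref{T}, $u^{\rm hi}\in C_0$ and $\mathcal N(u^{\rm hi})\lesssim\|f\|_{(p)}$.

{\bf Step 3. Low frequencies.} The transform $\varphi\wh u$ of $u-u^{\rm hi}$ has support in a fixed compact set. So $u-u^{\rm hi}\in C_0$, and its supremum in time is controlled by its $L^2$ norm. By \eqref{e3},
$$
\mathcal N(u-u^{\rm hi})\lesssim\|\varphi\wh f\|_{L^2(\RR\times\Q)}\lesssim\|f\|_{(p)} .
$$
This proves \eqref{uniform} and the decay of $\|u(t)\|$. \qed

\subsection{Decay and convergence, proof of Theorem \ref{T3}}

By the Paley--Wiener theorem it suffices to prove the corresponding bounds for $F=\wh f$, uniformly in $\Re\tau>0$. Powers of $\mu$ are absorbed because the inequalities on $a$ are strict.

{\bf Part ii.} In Step 2 of Section \ref{pfT1}, use a parameter $r'>\max(r,r_0)$ in place of $r$. Then $\Theta(r')\ge\Theta(r)$. The first identity in \eqref{ident}, Lemma \ref{free}.i, and \eqref{vest} give
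$$
\|RF\|_{L^2(\Q\setminus r\Q)}\le C\mu^Ne^{-\mu\Theta(r)}\|F\| .
$$

{\bf Part i.} First reduce to the case where (P) holds. For real $\tau$, the map \eqref{X} is the identity on $\ell\Q$. It turns the stretched problem into the unstretched one on a box that depends on the absorptions only through the six numbers $\mu\int_0^{L_j/2}\sigma_j(\pm x)\,dx$. By uniqueness, the restriction of $R(\tau)F$ to $\ell\Q$ depends only on these numbers. By analytic continuation the same is true for all $\Re\tau>0$.

So $\sigma_j$ may be replaced by its mean on each component of $I_j\setminus\ell I_j$. This does not change $\Theta(1)$. Since $\Theta(1)>0$, the new absorptions satisfy (P).

Choose $r<1$ with $\Theta(r)>a$. On $\ell\Q$, $R_0F$ is the Laplace transform of $u^{\rm free}$, and \eqref{ident} gives
$$
RF-R_0F=-R_0\big(\chi BR_0F+Bv\big).
$$
The function in parentheses vanishes outside $S$. By \eqref{vest} and $|B|\le C\mathsf t$, its norm is at most $C\mu^N\mathsf t\,e^{-\mu\Theta(r)}\|F\|$. The second bound of Lemma \ref{free}.i yields
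$$
\|RF-R_0F\|_{L^2(\ell\Q)}\le C\mu^Ne^{-2\mu\Theta(r)}\|F\| ,
$$
which completes the proof. \qed

\end{document}
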